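\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{\bf Existence of stratified spatiotemporal chaos in the anisotropic FitzHugh-Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bistable FitzHugh-Nagumo model with anisotropic diffusion has positive space-time entropy for an open set of parameters. The solutions are arrays of stripes that wander independently according to arbitrary binary instructions. Their correlations are periodic along one principal axis and fall exponentially, to an arbitrarily low level, along the other. The chaos originates in a Lorenz-type bifurcation that is brought about by the anisotropy. The proof uses no numerical computation.
\end{abstract}
\maketitle

Spatiotemporal chaos is common in systems far from equilibrium~\cite{CH}, and in anisotropic media such as catalytic surfaces~\cite{IE} its character can depend on direction. B\"ar, Hagberg, Meron and Thiele~\cite{BHMT} found an extreme case in a FitzHugh-Nagumo (FHN) model. In their ``stratified chaos'' correlations decay along one axis and persist along the other. The evidence consists of simulations, interpreted through velocity-curvature relations.

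Proofs of spatiotemporal chaos are scarce. They aim at positive space-time entropy, which means that the number of distinguishable solutions grows exponentially with the length of the observation window times its duration. Multi-pulse waves of the FHN model~\cite{Hastings} do not qualify, because they are frozen in a comoving frame. Positive entropy has been proved for a forced Swift-Hohenberg equation~\cite{ZM} and, by Turaev and Zelik~\cite{TZ}, for an autonomous quintic Ginzburg-Landau equation with broken phase symmetry. In systems of FHN type, chaotic motion of a single front has been proved using three slow components and a nonlinear coupling~\cite{CHR}.

In this Letter we construct stratified chaotic solutions of the unmodified two-component model of Ref.~\cite{BHMT}. To our knowledge this is the first existence proof for such a state, and the first proof of positive space-time entropy for the FHN equations. The new ingredient is a single stripe that moves chaotically. To keep infinitely many such stripes apart we use the idea of Ref.~\cite{TZ}, which is to switch each structure between two periodic motions with different drift velocities.

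The model is
\begin{align}
u_t&=\epsilon^{-1}(u-u^3-v)+\delta^{-1}[u_{xx}+(1+d)u_{yy}],\nonumber\\
v_t&=u-a_1v-a_0+\nabla^2v, \label{fhn}
\end{align}
where $d$ measures the anisotropy. With $\Delta u=u-\langle u\rangle$, let
\[
C_x(r)=\langle\Delta u(x+r,y,t)\Delta u(x,y,t)\rangle/\langle\Delta u^2\rangle,
\]
and define $C_y(r)$ likewise. Brackets denote averages over the cubes $|x|,|y|,|t|\le W$, along any sequence $W\to\infty$ for which they converge.

Our result is the following. Fix $a_1>1$ and $3/2\le d<24/11$. Arbitrarily close to the point
\begin{equation}
\epsilon=\frac1{a_1^2},\quad \delta=1-\frac{11d}{24},\quad
a_0=\frac{2(a_1-1)^{3/2}}{3\sqrt{3a_1}} \label{point}
\end{equation}
there is an open set of bistable parameters, with positive constants $\ell,V,M,t_1,\xi,K,L_0$, for which two statements hold.

(i) {\it Take any $L\ge L_0$, any points $x_j$ with successive gaps in $[L,2L]$, and any array $\sigma_{jn}=\pm1$, where $j$ and $n$ run over all integers. Then Eqs.~(\ref{fhn}) have a bounded solution, defined for all times and $\ell$-periodic in $y$, that consists of stripes along the $y$ axis. At time $nt_1$ the $j$th stripe is displaced from $x_j+Vnt_1$ in the direction $\sigma_{jn}$, by a distance between $M$ and $3M$.}

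(ii) {\it If the gaps are independent and uniform in $[L,2L]$, then almost surely all these solutions satisfy}
\begin{gather}
|C_x(r)|\le K\bigl(e^{-|r|/\xi}+L^{-1}\bigr),\label{cx}\\
C_y(r+\ell)=C_y(r)\ge\tfrac12,\quad C_y(\ell/2)\le1-K^{-1}.\label{cy}
\end{gather}

The distance $M$ is much larger than a stripe width, so different arrays give solutions that differ by at least half a stripe amplitude. The entropy per unit time and unit length in $x$ is therefore at least $\ln2/(2Lt_1)$, in every uniformly moving frame. The function $C_y$ oscillates without decay, whereas $C_x$ decays on the fixed length $\xi$ to a level that can be made arbitrarily small without changing the equations.

The proof has four steps. We locate a degenerate stripe, derive equations for its motion, show that this motion is chaotic, and assemble the array.

The first step starts near the point where the down state $(u_*,v_*)$ has a double zero eigenvalue. We replace $a_0,\epsilon,\delta$ by a small parameter $\rho>0$ and two parameters $\nu,\theta>0$:
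\begin{gather*}
a_1(1-3u_*^2)=1-4\rho^2,\quad a_0=u_*-a_1(u_*-u_*^3),\\
\epsilon=(1-\rho^2\nu)/a_1^2,\quad \delta=(1-\rho^2\nu)\theta/(1+\theta),
\end{gather*}
with $u_*<0$. Put $\bar\theta=\theta/(1+d+d\theta)$ and
\begin{gather*}
T=\rho a_1t,\quad X=\rho\sqrt{a_1\theta}\,x,\quad Y=\rho\sqrt{a_1\bar\theta}\,y,\\
u=u_*+2\rho^2U/(a_1|u_*|).
\end{gather*}
Eliminating $v$ gives, without approximation,
\begin{gather}
P(\partial_T)U=N(U):=6U^2-4\rho^2U^3/(a_1u_*^2),\label{PU}\\
P(s)=4-\nabla^2-\rho\nu s+\frac{(s+\rho\Theta)^2}{1+\rho s+\rho^2\Theta},\nonumber
\end{gather}
where $\Theta=-\theta\partial_X^2-\bar\theta\partial_Y^2$ and $\nabla^2$ now refers to $X,Y$. We use this form for traveling waves and eigenvalues. The dynamics always refer to the parabolic system (\ref{fhn}).

The dispersion relation of the down state is
\begin{multline*}
(1-\rho^2\nu)s^2+\rho[4-\nabla^2-\nu+(2-\rho^2\nu)\Theta]s\\
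+(4-\nabla^2)(1+\rho^2\Theta)+\rho^2\Theta^2=0 .
\end{multline*}
For $\nu<4$ all three coefficients are positive on every Fourier mode, so this state is stable. The up state lies near $-2u_*$ and obeys the same relation with $4$ replaced by a positive number of order $\rho^{-2}$. The medium is thus bistable.

We restrict attention to functions that are even and $2\pi/k$-periodic in $Y$, and write $S=\mathrm{sech}\,X$, $H=\tanh X$. At $\rho=0$, Eq.~(\ref{PU}) is a Klein-Gordon equation with the stationary stripe $U_0=S^2$. The operator
\[
{\cal L}=-\partial_X^2+4-12S^2
\]
has continuous spectrum $[4,\infty)$ and eigenvalues $-5,0,3$. The first two eigenfunctions are $\psi=S^3$ and $U_0'$. We shall use $\int S^n dX=\frac43,\frac{16}{15},\frac{32}{35},\frac{256}{315}$ for $n=4,6,8,10$, which give
\begin{gather*}
\textstyle\int\psi^2=\int U_0'^2=\frac{16}{15},\quad \int U_0''^2=\frac{64}{21},\\
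\textstyle\int\psi'^2=\frac{48}{35},\quad\int\psi''^2=\frac{208}{35}.
\end{gather*}

As $\rho\to0$, the multiplier $P(s)^{-1}$ converges in operator norm to $(s^2+4-\nabla^2)^{-1}$ on every Sobolev space, uniformly for $s$ near the segment $i[-\sqrt3,\sqrt3]$. Since ${\cal L}$ is invertible on even functions, the implicit function theorem applied to $U=P(0)^{-1}N(U)$ continues $U_0$ to an even, exponentially localized stripe $U_\rho$. Its growth rates are the values of $s$ for which $P(s)-N'(U_\rho)$ has a kernel.

For $s$ small and $k^2$ near $5$ this operator has two small eigenvalues. They belong to the drift mode, near $U_0'$, and to a transverse mode, near $\psi\cos kY$. We write them respectively as
\begin{equation}
\begin{split}
&-\rho\mu_1s+m_1s^2+O(s^3),\\
h&-\rho\mu_2s+m_2s^2+O(s^3).
\end{split}\label{disp}
\end{equation}
On smooth functions $P'(0)=\rho(2\Theta-\nu)+O(\rho^3)$. First-order perturbation theory therefore gives $m_1,m_2\to1$ and
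\begin{gather*}
h\to k^2-5,\quad \mu_1\to\nu-\tfrac{40}7\theta,\\
\mu_2\to\nu-\tfrac{18}7\theta-2\bar\theta k^2
\end{gather*}
as $\rho\to0$, together with the derivatives in $k,\nu,\theta$. At $k^2=5$,
\begin{equation}
\mu_2-\mu_1\to\theta\Bigl(\frac{22}7-\frac{10}{1+d+d\theta}\Bigr).\label{aniso}
\end{equation}
This is where anisotropy enters. For $d=0$ the right side is negative. For $d$ in our range it has a simple zero, and all three limits vanish at
\[
k^2=5,\quad\theta=\frac{24}{11d}-1,\quad\nu=\frac{40\theta}7\le\frac{200}{77},
\]
where $\bar\theta k^2=11\theta/7$. Hence for every small $\rho$ there is a nearby point with $h=\mu_1=\mu_2=0$, around which $h,\mu_1,\mu_2$ are independent parameters. As $\rho\to0$ it tends to (\ref{point}).

At this point $s=0$ is a fourfold eigenvalue with two Jordan blocks. To exclude other eigenvalues $s=i\omega$, note that
\begin{equation}
\begin{gathered}
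\mathrm{Im}\,P(i\omega)=\rho\omega[D(\omega)-\nu],\\
D(\omega)=\frac1{\rho^2}\Bigl[1-\frac1{(1+\rho^2\Theta)^2+\rho^2\omega^2}\Bigr].
\end{gathered}\label{ImP}
\end{equation}
On an eigenfunction with $\omega\ne0$ the mean value of $D$ must equal $\nu$. Since $D\ge\omega^2/(1+\rho^2\omega^2)$, this forces $\omega^2<2.7$. On that segment the limit operators $s^2+{\cal L}+5n^2$, $n=0,1,\dots$, are singular only at $s=0$, with total multiplicity four. By the operator form of Rouch\'e's theorem~\cite{GS}, applied to $1-P(s)^{-1}N'(U_\rho)$, the total multiplicity near the segment remains four. The rest of the spectrum is therefore separated from the imaginary axis, and only finitely many eigenvalues lie to the right of it.

The second step is a center manifold reduction at fixed $\rho$~\cite{CM}. We work in the Sobolev space ${\cal B}$ of deviations from $(u_*,v_*)$ with two derivatives that are square integrable after multiplication by $\cosh\kappa X$. We take $\kappa>0$ small enough to preserve the spectral properties just found. Coordinates on the manifold are the position of the stripe, its velocity $c$, the amplitude $q$ of $\psi\cos kY$, and $\dot q$. Reflection of $X$ reverses $c$, and a shift of $Y$ by half a period reverses $q$. The reduced equations thus have the form
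\begin{equation}
\begin{split}
\ddot q&=qF_1(q^2,c^2)+\dot qF_2(q^2,q\dot q,\dot q^2,c^2),\\
\dot c&=c\,[G(q^2,c^2)+O(|q\dot q|+\dot q^2)].
\end{split}\label{red}
\end{equation}
By (\ref{disp}), to first order in $q^2$, $c^2$ and the parameters,
\begin{equation}
\begin{split}
F_1&=-(h+b_1q^2+b_2c^2)/m_2,\\
G&=\rho(\mu_1-g_1q^2-g_2c^2)/m_1
\end{split}\label{FG}
\end{equation}
with some constants $b_i,g_i$, and $F_2(0)=\rho\mu_2/m_2+O(h)$.

We claim that all four constants are positive. Solutions of $F_1=G=0$ are traveling waves, so the constants can be read off from the Taylor expansion in $q$ and $c$ of
\begin{equation}
P(-c\partial_X)U=N(U).\label{tw}
\end{equation}
Each Taylor coefficient results from finitely many linear problems with smooth data, and may be expanded in $\rho$.

For $c=0$ and $\rho\to0$ we have
\[
U=U_0+q\psi\cos kY+q^2(w_0+w_2\cos2kY)+\dots,
\]
where ${\cal L}w_0=({\cal L}+20)w_2=3\psi^2$. The first equation gives $w_0=\frac38(S^4-2S^2)$ and $\int\psi^2w_0=-\frac8{21}$. Since ${\cal L}+20\ge15$, the second gives $\int\psi^2w_2\le\frac15\int\psi^4<\frac{16}{75}$. The solvability condition at order $q^3$ then yields
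\begin{equation}
b_1\to-\frac{12\int\psi^2(w_0+w_2/2)}{\int\psi^2}>3 .\label{b1}
\end{equation}

Next multiply (\ref{tw}) by $U_X$ and integrate. Only the odd part of $P$ contributes, so for $c\neq0$ the mean of $D(ic\partial_X)$ on $U_X$ equals $\nu$. As $\rho\to0$ this becomes
\[
\nu\iint U_X^2=\iint\bigl[(2\theta+c^2)U_{XX}^2+2\bar\theta U_{XY}^2\bigr].
\]
Inserting $U=U_0(X/\sqrt{1-c^2})$ gives $g_2$. Inserting the expansion in $q$ gives
\begin{multline*}
\tfrac{16}{15}g_1\to\theta\!\int\!\bigl(\psi''^2-\tfrac97\psi'^2\bigr)\\
+4\theta\!\int\!\bigl(U_0''w_0''-\tfrac{20}7U_0'w_0'\bigr)
=\tfrac{1024+512}{245}\,\theta .
\end{multline*}
Thus
\begin{equation}
g_1\to\tfrac{288}{49}\theta,\qquad g_2\to\tfrac{20}7(1+2\theta).\label{g}
\end{equation}

The quantity $b_2c^2$ is the shift of the transverse eigenvalue of $P(-c\partial_X)-N'(U)$ when a planar stripe moves. It vanishes at $\rho=0$ by Lorentz invariance, and we need it to order $\rho^2$. After $X$ is rescaled by $\sqrt{1-c^2}$, the $c$-dependent part of $P$, through orders $c^2$ and $\rho^2$, is $\rho c{\cal M}+\rho^2c^2{\cal K}$ with
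\[
{\cal M}=-\partial_X(2\Theta-\nu),\qquad{\cal K}=-(3+2\theta)\partial_X^2\Theta .
\]
Here $\Theta=-\theta\partial_X^2$ on the stripe and $\Theta=\theta(\frac{11}7-\partial_X^2)$ on the transverse mode. Expand the stripe as $U_0+\rho cU_1+\rho^2c^2U_2$ and the mode as $\psi+\rho c\psi_1$. Then
\begin{gather*}
{\cal L}U_1=-{\cal M}U_0,\quad({\cal L}+5)\psi_1=(12U_1-{\cal M})\psi,\\
{\cal L}U_2=6U_1^2-{\cal M}U_1-{\cal K}U_0 .
\end{gather*}
Substitution shows that the first two equations are solved by
\[
U_1=fU_0',\quad\psi_1=(f\psi)',\quad f=\tfrac{24}7\theta\ln S .
\]
The function $U_2$ enters the eigenvalue only through $-12\int\psi^2U_2=-4\int w_0{\cal L}U_2$. Consequently
\begin{multline*}
\frac{16\,b_2}{15\rho^2}\to\int(\psi{\cal K}\psi+4w_0{\cal K}U_0)
+\int\bigl(\psi{\cal M}\psi_1\\
+4w_0{\cal M}U_1-12\psi\psi_1U_1-24w_0U_1^2\bigr).
\end{multline*}
The first integral is
\[
\theta(3+2\theta)\bigl(\tfrac{208}{35}+\tfrac{528}{245}-\tfrac{64}{35}\bigr)=\tfrac{1536}{245}\theta(3+2\theta).
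\]
In the second, the terms containing $f^2$ add up to $-12f^2(S^6H^3)'$. Integration by parts reduces the whole integral to
\[
\frac\theta7\int f\,[(696S^6-288S^4)H]'=\tfrac{24576}{1715}\theta^2 .
\]
We obtain
\begin{equation}
b_2/\rho^2\to\tfrac{864}{49}\theta\bigl(1+\tfrac{10}7\theta\bigr),\label{b2}
\end{equation}
which completes the proof of the claim.

We now magnify (\ref{red}) around a slowly moving planar stripe. Fix $\alpha=1/\sqrt2$, take $c_0>0$ small, and put $\Omega=2\rho g_2c_0^2/(m_1\alpha)$. For any given $\lambda$ we can choose $h,\mu_1,\mu_2$ so that $G=0$, $F_1=\Omega^2$ and $F_2=\lambda\Omega$ at $q=\dot q=0$, $c=c_0$. With $\tau=\Omega T$ and
\begin{equation}
q=\Omega\sqrt{\frac{m_2}{b_1}}\,Q,\qquad c^2=c_0^2-\frac{g_1m_2}{g_2b_1}\Omega^2Z,\label{zoom}
\end{equation}
Eqs.~(\ref{red}) converge as $c_0\to0$, in $C^1$ on bounded sets, to
\begin{equation}
\begin{split}
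Q''&=Q(1-Q^2+RZ)+\lambda Q',\\
Z'&=\alpha(Q^2-Z).
\end{split}\label{lor}
\end{equation}
Primes now denote $d/d\tau$. The constant $R=b_2g_1/(b_1g_2)$ is positive and of order $\rho^2$.

The third step concerns Eqs.~(\ref{lor}), which form an extended Lorenz model. Homoclinic loops of such models have been obtained by perturbation of the Duffing equation~\cite{OT}, and the birth of a horseshoe from a pair of loops is classical~\cite{ABS}. We give the argument because we need more, namely two orbits in the horseshoe with different mean values of $Z$.

At $R=\lambda=0$ the origin has two homoclinic loops with $Q=\pm\sqrt2\,\mathrm{sech}\,\tau$. Their splitting is measured to first order by the change of ${\cal E}=Q'^2/2-Q^2/2+Q^4/4$, which is
\[
\lambda\!\int\! Q'^2+R\!\int\! QQ'Z=\lambda\!\int\! Q'^2-\frac R{2\alpha}\!\int\! Z'^2 .
\]
For small $R>0$ the loops therefore persist at some $\lambda=\lambda_h>0$ of order $R$, and they split at a nonzero rate as $\lambda$ varies. The eigenvalues of the origin are $\beta,-1/\beta,-\alpha$, where $\beta-1/\beta=\lambda$.

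We use Sternberg's theorem for families~\cite{IY}. It states that a smooth family of saddles can be linearized by a change of variables that is $C^2$ in the variables and parameters, provided there are no resonances up to a finite order that depends only on bounds for the eigenvalues. Since $\alpha$ is irrational, the only resonances at $\beta=1$ stem from $\beta-1/\beta=0$. These are absent at $\lambda_h$, so the theorem applies for small $R$. Averaging the change of variables over the symmetry $Q\to-Q$ makes it symmetric.

Let $\eta,\zeta,z$ be the linear coordinates, in the order of the eigenvalues. The symmetry reverses $\eta$ and $\zeta$, and we identify symmetric points. On a loop $Z\ge{\rm const}\cdot e^{-\alpha\tau}$ at late times, so after scaling the loop returns through the section $z=1$. It does so at a point $(0,\zeta_0)$ with $\zeta_0\ne0$, because the $z$ axis is invariant. Following the linear flow from $z=1$ to $|\eta|=1$, and then the loop, gives the return map
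\begin{equation}
(\eta,\zeta)\mapsto\Gamma\bigl(|\eta|^{\gamma_1},\ \zeta\,\mathrm{sgn}(\eta)|\eta|^{\gamma_2}\bigr).\label{ret}
\end{equation}
The exponents $\gamma_1=\alpha/\beta$ and $\gamma_2=\beta^{-2}$ satisfy $\frac12<\gamma_1<\gamma_2<1$. The map $\Gamma(z,\zeta)$ is $C^2$. Its first component is $\mu_0+Az+B\zeta$ plus second-order terms, where $\mu_0$ has a simple zero at $\lambda_h$.

To show that $A\ne0$, let $(n_Q,n_{Q'},n_Z)$ be the bounded solution of the adjoint variational equation that is normal to the stable manifold along the loop. If $A=0$, it is $O(e^{\tau/\beta})$ as $\tau\to-\infty$, and $e^{-\alpha\tau}n_Z\to0$. However, $n_Z'=\alpha n_Z-RQn_{Q'}$ implies
\[
\lim_{\tau\to-\infty}e^{-\alpha\tau}n_Z=R\int e^{-\alpha\tau}Qn_{Q'}\,d\tau .
\]
As $R\to0$ the normalized adjoint solution tends boundedly to $\nabla{\cal E}$. The integral then tends to $\int e^{-\alpha\tau}QQ'=\frac\alpha2\int e^{-\alpha\tau}Q^2>0$. Hence $A\ne0$ for small $\rho$, which we now fix.

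Take $\mu_0$ small with $\mu_0A<0$, and put $\eta_0=|\mu_0/A|^{1/\gamma_1}$. Consider the rectangle $|\eta|\le2\eta_0$, with $\zeta$ in a small fixed interval around $\zeta_0$. Each of its two strips $\eta_0/2\le\pm\eta\le2\eta_0$ is mapped across it, since $\eta_0^{\gamma_1}\gg\eta_0$. On these strips the $\eta$ derivative of the first component of (\ref{ret}) has exact order $\eta_0^{\gamma_1-1}\gg1$, and that of the second is at most of this order. Both $\zeta$ derivatives are $O(\eta_0^{\gamma_2})$. The map is therefore a hyperbolic horseshoe. It has two fixed points, with $\eta_\pm=\pm\eta_0[1+o(1)]$, joined in both directions by transverse heteroclinic orbits.

Subtracting the two fixed point equations gives
\begin{multline*}
[2+o(1)]\eta_0=[A+o(1)]\bigl(|\eta_+|^{\gamma_1}-|\eta_-|^{\gamma_1}\bigr)\\
+[B+O(\eta_0^{\gamma_1})][2\zeta_0+o(1)]\eta_0^{\gamma_2}.
\end{multline*}
The last term is much larger than $\eta_0$ if $B\ne0$, and much smaller if $B=0$. In both cases $|\eta_+|^{\gamma_1}$ and $|\eta_-|^{\gamma_1}$ differ by at least a multiple of $\eta_0$. The return times are $\tau_\pm=-\beta^{-1}\ln|\eta_\pm|+{\rm const}+O(\eta_0^{\gamma_1})$, so
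\begin{equation}
|\tau_+-\tau_-|\ge{\rm const}\cdot\eta_0^{1-\gamma_1}.\label{dt}
\end{equation}

The integrals $J_\pm$ of $Q^2$ over one return are much closer to each other. Away from the origin both orbits are within $O(\eta_0^{\gamma_1})$ of the loop. Near the origin, $Q^2$ is the sum of its values at $(\eta,0,0)$ and $(0,\zeta,z)$, up to an error $O(|\eta\zeta|+|\eta z|)$ whose integral over a passage is $O(\eta_0^{\gamma_1})$. Hence $J_\pm=J+O(\eta_0^{\gamma_1})$, where $J>0$ is the value on the loop. Because $\gamma_1>\frac12$, Eq.~(\ref{dt}) implies $J_+/\tau_+\ne J_-/\tau_-$. By the second of Eqs.~(\ref{lor}), these ratios are the mean values of $Z$.

We fix $\lambda$ and undo the identification of symmetric points. This leaves two periodic orbits that are still connected in both directions. The cycle is hyperbolic, so it persists in (\ref{red}) for small $c_0$, which we also fix. By (\ref{zoom}), the two periodic orbits describe modulated stripes with different mean velocities. In the frame that moves at the average of these velocities, one drifts to the right and the other to the left. This frame defines $V$, and we use it from now on.

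The fourth step assembles the array. Write (\ref{fhn}) as $\partial_Tw={\cal A}w+{\cal N}(w)$, where $w$ is the deviation from the down state and ${\cal N}$ contains the quadratic and cubic terms. We measure $L$ in scaled units and let $X_j$ be the scaled points $x_j$. Let $\chi_j(X)$ be a smooth partition of unity with transitions of unit width midway between these points. Following a device from the theory of multipulses~\cite{split}, consider
\begin{multline}
\partial_Tw_j={\cal A}w_j+{\cal N}(w_j)\\
+\chi_j\Bigl[{\cal N}\Bigl(\sum_iw_i\Bigr)-\sum_i{\cal N}(w_i)\Bigr].\label{lat}
\end{multline}
Any solution of (\ref{lat}) gives an exact solution $\sum_jw_j$ of (\ref{fhn}). We measure $w_j$ in ${\cal B}$, with the weight centered at $X_j$, and take the supremum over $j$. On the support of $\chi_j$, the sum $\sum_ie^{-\kappa|X-X_i|}$ is $O(e^{-\kappa|X-X_j|})$, and its part with $i\ne j$ is $O(e^{-\kappa L/2})$. Every monomial in the bracket contains a factor with $i\ne j$. The coupling and its derivative are therefore $O(e^{-\kappa L/3})$ on bounded sets.

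Let $\Lambda\subset{\cal B}$ consist of all translates of the states on the cycle, and let $\Phi$ be the evolution of one stripe over a time $T_0$. The cycle is hyperbolic and the center manifold is normally hyperbolic. There is thus a continuous invariant splitting $E^u\oplus E^c\oplus E^s$ over $\Lambda$, where $E^u$ is finite dimensional and $E^c$ at a point $p$ is spanned by $\partial_Tp$ and $\partial_Xp$. At $p$ we center the weight on the stripe and use the largest of the norms of the three components, measuring the neutral one by its two coefficients. Then $D\Phi$ is an isometry on $E^c$. Choose $T_0$ so large that $D\Phi$ expands $E^u$ and contracts $E^s$ at least tenfold, and that the two periodic stripes move at least two units, in opposite directions, during $T_0$.

Take base points $p=(p_j)$, with $p_j\in\Lambda$ located within a fixed distance of $X_j$. By a {\it disk attached to} $p$ we mean a set
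\[
\{p+a+\varphi(a):\ a\in{\textstyle\prod_j}E^u(p_j),\ \|a\|\le r_0\},
\]
where $\varphi$ takes values in $\prod_j(E^c\oplus E^s)(p_j)$, has Lipschitz constant at most one, and satisfies $\|\varphi(0)\|\le r_0$. Within $2r_0$ of $p$, the time-$T_0$ map of (\ref{lat}) is the affine approximation of $\Phi$ at each site plus a remainder. By taking first $r_0$ small and then $L$ large, we make both the Lipschitz constant of the remainder and its size relative to $r_0$ as small as we wish. This remains true when the coefficients of (\ref{fhn}) are changed slightly, which gives the open set of parameters.

Now apply this map to a disk. For $\|\bar a\|\le2r_0$, the contraction principle gives a unique $a$, with $\|a\|\le r_0/4$, whose image has unstable component $\bar a$. The image of the disk thus contains a graph over the ball of radius $2r_0$ at $\Phi p$. Its Lipschitz constant is at most $1/5$, its stable component is at most $r_0/5$, and its neutral component is at most $2r_0$.

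Shift each $\Phi p_j$ in time and in space by the two coefficients of the neutral component at $\bar a=0$. This removes that component up to $O(r_0^2)$. We may then replace each base point by any point of $\Lambda$ within $r_0/10$ of it. These operations change the projections and norms by amounts that vanish with $r_0$. Hence {\it the image contains a disk attached to the new base points}, and the construction can be repeated.

The jumps of size $r_0/10$ can be chosen independently at each site. They allow a base point to leave either periodic orbit for the outgoing heteroclinic orbit, and to join the other periodic orbit after a bounded number of steps. The neutral shifts are too small to interfere with such a transfer or to reverse the drift.

Give each stripe a target position, and start a transfer whenever the stripe is on a periodic orbit and drifting away from its target. Once the target has been crossed, every later transfer starts at most one step or one transfer away from it. The stripe then stays within a distance $M$ of the target, where $M$ is independent of $L$ and may be enlarged at will. For $(n-1)T_1<T\le nT_1$ we use the target $X_j+2M\sigma_{jn}$, with $T_1$ a multiple of $T_0$ that is long enough to reach it. The displacements are bounded independently of $L$, as was assumed above.

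Run this procedure from $-nT_1$ to $nT_1$. Any point of the last disk has preimages in all earlier disks. They define a solution of (\ref{lat}) that stays within $O(r_0)$ of the orbits of the base points. The bounds are uniform, so by parabolic regularity a subsequence converges locally as $n\to\infty$ to a solution defined for all times. Returning to the original units proves (i).

It remains to estimate the correlations. The stripes have density $2/(3L)$, are close to $U_0$, and are bounded by a constant times $e^{-\kappa|X-X_j|}$. Hence $\langle U\rangle=O(L^{-1})$, and $\langle\Delta U^2\rangle$ lies between two positive multiples of $L^{-1}$. The overlap of stripes $i$ and $j$ at lag $r$ is $O(e^{-\kappa|r-X_i+X_j|/2})$. The terms with $i=j$ give the exponential in (\ref{cx}).

By the ergodic theorem, the terms with $i\ne j$ average to the integral of this bound against the density of other stripes seen from a given one. That density is at most $2/L$, since a gap has probability density $1/L$ and an interval of length $L$ contains at most two points. These terms, and $\langle U\rangle^2$, contribute $O(L^{-1})$ to $C_x$. This proves (\ref{cx}).

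In the other direction, $C_y$ is periodic and
\[
1-C_y(r)=\frac{\langle[U(X,Y+r,T)-U(X,Y,T)]^2\rangle}{2\langle\Delta U^2\rangle}.
\]
This is less than $\frac12$ because the stripes are nearly planar and overlap exponentially little. A shift by half a period reverses $q$. The mean of $q^2$ over a time $T_0$ has a positive lower bound on the cycle, which is compact and avoids the line $q=\dot q=0$. For $r_0$ small, $1-C_y$ at half a period is therefore bounded below independently of $L$. This proves (\ref{cy}) and completes the proof of (ii).

In summary, anisotropy allows the drift instability of a stripe to coincide with a double zero of its transverse mode [Eq.~(\ref{aniso})]. Transverse modulation then slows the stripe ($g_1,g_2>0$), and a slower stripe is more easily modulated ($b_2>0$). This delayed feedback produces Lorenz-type chaos with two different drift velocities, which is enough to sustain a stratified array with positive space-time entropy.

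The result establishes existence and leaves the question of selection open. The solutions are of saddle type, their periodicity in $y$ is that of an invariant subspace, and we have not shown that the term $K/L$ in (\ref{cx}) can be dropped. They also differ from the pattern simulated in Ref.~\cite{BHMT}, which occurs at other parameters and whose long-range order runs across the stripes rather than along them. A proof that the simulated pattern is a chaotic attractor is still lacking.

\end{document}
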